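\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\ic}{\,\square\,}

\begin{document}

\title{Optimal Dynamic Risk Transfer\\ via a Logarithmic Maximum Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

How two agents should share a risk is a classical question of insurance
economics, going back at least to Borch \cite{Borch}. When both agents use
convex risk measures, Barrieu and El Karoui \cite{BEK05} reduced it to an
inf-convolution. Their chapter \cite{BEK} leads up to an explicit solution for
risk measures generated by backward stochastic differential equations (BSDEs)
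with Lipschitz or quadratic coefficients. Its main result, Theorem 8.2, says
that it is enough to take the inf-convolution of the two coefficients, and that
an optimal contract is obtained by running a forward equation along the
minimizer. Kazi-Tani, Possama\"{\i} and Zhou \cite{KPZ} later extended the
result to equations with jumps.

The algebra behind this theorem is short, and we keep it as it is in
\cite{BEK}. The weight of the proof lies in the comparison and uniqueness
theorems that it calls upon. In the quadratic case, the results of Kobylanski
\cite{Kob} on bounded solutions do not suffice, because the optimal contract
may be unbounded. The convexity method of Briand and Hu \cite{BH} asks for
exponential moments of all orders, which a BMO martingale need not have. The
usual argument that does apply has three stages: one linearizes the equation,
proves that a stochastic exponential is a true martingale by Kazamaki's theorem
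\cite{Kaz}, and changes the probability by Girsanov's theorem (see Hu, Imkeller
and M\"uller \cite{HIM} or, for a recent instance, Lise and Touzi \cite{LT}).

In this note, these three stages are replaced by one application of It\^o's
formula. If $D$ is the difference of the two processes to be compared and
$m\geq0$ is its best upper bound, the logarithm of the distance from $D$ to this
bound gives $m\leq(1-e^{-C})m$, and so $m=0$. The resulting proof uses no change
of probability, no theorem on BMO martingales and no duality. From the theory of
BSDEs we take only the existence statement by which the risk measures are
defined. We first establish the maximum principle, then deduce the theorem,
including one point not treated in \cite{BEK}: an unbounded optimal contract
still gives the value of the infimum over bounded contracts.

\begin{center}
\section*{Part I: A Maximum Principle}
\end{center}

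This part fixes the framework and contains all the stochastic calculus that will
be needed.

\section{Backward Equations with a Convex Coefficient}

\subsection{Framework and Notation}

Let $W$ be a $d$-dimensional Brownian motion on $[0,T]$ and $(\mathcal F_t)$
its augmented filtration. We write $\E_t$ for $\E[\,\cdot\,|\mathcal F_t]$. A
progressively measurable process $Z$ belongs to $\cH^2$ if
$\E\int_0^T|Z_s|^2ds<\infty$, and to $\BMO$ if $\E_t\int_t^T|Z_s|^2ds$ is a.s.\
bounded by a constant independent of $t$. Both are vector spaces, and
$\BMO\subset\cH^2$.

A {\it coefficient} is a function $g(\omega,t,z)$, progressively measurable in
$(\omega,t)$ and convex in $z\in\mathbb R^d$; we abbreviate it to $g(z)$. A
{\it solution} of the BSDE$(g,\eta)$ consists of a continuous adapted process
$Y$ and a progressively measurable {\it volatility} $Z$ such that
$\int_0^T(|Z_t|^2+|g(Z_t)|)dt<\infty$ a.s.\ and
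$$-dY_t=g(Z_t)\,dt-Z_t\,dW_t,\qquad Y_T=\eta .$$
We work in the two settings of \cite{BEK}, whose labels we keep. Each has its
own space $\cX$ of positions, its {\it standard} solutions and its
{\it admissible} volatilities. Here $k>0$ is a constant.
\begin{description}
\item[(H1)] $|g(z)-g(z')|\leq k|z-z'|$ and $g(0)\in\cH^2$. Then
$\cX=L^2(\mathcal F_T)$, admissible means $Z\in\cH^2$, and a solution is
standard if $Z\in\cH^2$.
\item[(H3)] $|g(z)|\leq k(1+|z|^2)$. Then $\cX=L^\infty(\mathcal F_T)$,
admissible means $Z\in\BMO$, and a solution is standard if $Y$ is bounded.
\end{description}
For convex coefficients, the linear growth condition (H2) of \cite{BEK} is a
special case of (H1). Under (H3), convexity gives (see the Appendix)
\begin{equation}\label{lip}
|g(z)-g(z')|\leq 5k\,(1+|z|+|z'|)\,|z-z'| .
\end{equation}

For every $\eta\in\cX$, the BSDE$(g,\eta)$ has a standard solution. This is due
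to Pardoux and Peng \cite{PP} under (H1) and to Kobylanski \cite{Kob} under
(H3). In \cite{BEK}, the risk of a position $\eta\in\cX$ is by definition the
maximal standard solution of the BSDE$(g,-\eta)$.

\subsection{Bounded Solutions}

Standard solutions have admissible volatilities. Under (H3), this comes from a
well-known exponential estimate (compare \cite{HIM} and
\cite[Proposition 7.3]{BEK}).

\begin{lemma}\label{exp}
Let $(Y,Z)$ be a solution with $Y$ bounded, for a coefficient such that
$g(z)\leq k(1+|z|^2)$. Then $Z\in\BMO$ and
\begin{equation}\label{entropic}
Y_t\leq kT+\frac1{4k}\ln\E_t\big[e^{4kY_T}\big].
\end{equation}
\end{lemma}
{\bf Proof:} The process $V_t=\exp(4k(Y_t+kt))$ lies between two positive
constants. Its drift is $V(4k^2-4kg(Z)+8k^2|Z|^2)\geq4k^2V|Z|^2$. By
localization, $V_t+4k^2\,\E_t\int_t^TV_s|Z_s|^2ds\leq\E_t[V_T]$, which gives
both assertions. $\square$

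\section{Maximum Principle and $g$-Conditional Risk Measures}

\subsection{The Key Lemma}

No boundedness is required of the process $D$ below.

\begin{lemma}[Maximum Principle]\label{max}
Let $g$ satisfy (H1) or (H3), and let $Z$ and $Z'$ be admissible. Let $D$ be an
It\^o process such that
$$-dD_t=a_t\,dt-(Z_t-Z'_t)\,dW_t,\qquad a_t\leq g(Z_t)-g(Z'_t),\qquad D_T\leq0 .$$
Then a.s.\ $D_t\leq0$ for all $t$.
\end{lemma}
{\bf Proof:} Put $\delta=Z-Z'$. We have $a\leq\beta|\delta|$, with $\beta=k$
under (H1) and, by \eqref{lip}, $\beta=5k(1+|Z|+|Z'|)$ under (H3). Hence
$D_t\leq\int_t^T\beta_s|\delta_s|ds-\int_t^T\delta_sdW_s$, and by conditioning
\begin{equation}\label{apriori}
D_t\leq\E_t\int_t^T\beta_s|\delta_s|\,ds .
\end{equation}
$\diamond$ {\it Under (H3).} Both $\beta$ and $\delta$ are in $\BMO$. So there is
a constant $C$ with $\frac12\E_t\int_t^T\beta_s^2ds\leq C$ for all $t$, and by
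\eqref{apriori} there is a smallest constant $m\geq0$ such that $D\leq m$. Take
$M>m$ and set $u=|\delta|/(M-D)$. The drift of $\ln(M-D)$ is
$$\frac{a}{M-D}-\frac{u^2}2\;\leq\;\beta u-\frac{u^2}2\;\leq\;\frac{\beta^2}2 .$$
Therefore
\begin{equation}\label{super}
\ln(M-D_t)-\frac12\int_0^t\beta_s^2\,ds
\end{equation}
is a local supermartingale. It is bounded below by the integrable variable
$\ln(M-m)-\frac12\int_0^T\beta_s^2ds$, so it is a supermartingale by Fatou's
lemma. As $D_T\leq0$, we get $\ln(M-D_t)\geq\ln M-C$, that is,
$D_t\leq(1-e^{-C})M$. Since $D$ is continuous, this means $m\leq(1-e^{-C})M$.
Letting $M\downarrow m$ gives $m=0$.\vspace{1mm}\\
$\diamond$ {\it Under (H1).} The drift of $(D^+)^2$ is
$\mathbf 1_{\{D>0\}}|\delta|^2-2D^+a\geq-k^2(D^+)^2$, so $e^{k^2t}(D_t^+)^2$ is a
local submartingale. Its supremum is integrable, by \eqref{apriori} and Doob's
inequality. It is thus a non-negative submartingale that vanishes at $T$, hence
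at all times. $\square$\vspace{2mm}\\
{\bf Comments:} The computation under (H1) is classical. Under (H3), the
conclusion is also known, since it follows from the change of probability
recalled above; for uniqueness in the class $\BMO$, see for instance Jamneshan,
Kupper and Luo \cite[Lemma A.1]{JKL}. Our contribution is the proof, which we
have not seen used for BSDEs. The test function is borrowed from the weak
maximum principle for elliptic equations (Gilbarg and Trudinger
\cite[proof of Theorem 8.16]{GT}). The factor $e^{-C}$ is the one that Jensen's
inequality produces in Kazamaki \cite[proof of Theorem 2.3]{Kaz}. Chikvinidze
and Mania \cite{CM} complete a square in a similar way, with a concave power, to
compare BMO norms under two probabilities.

\subsection{Consequences for Risk Measures}

Take two solutions of the same BSDE with admissible volatilities. Lemma
\ref{max}, applied to their difference in both orders, shows that they coincide.
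This allows the following definition.

\begin{definition}\label{def}
Let $g$ satisfy (H1) or (H3). If the BSDE$(g,-\eta)$ has a solution $(Y,Z)$ with
$Z$ admissible, we say that the {\rm $g$-conditional risk measure} of $\eta$ is
well defined, and we set $\cR^g_t(\eta)=Y_t$.
\end{definition}

By Lemma \ref{exp}, this is the case for every $\eta\in\cX$, and the standard
solution is unique. On $\cX$, we therefore recover the risk measure of
\cite{BEK}. Moreover, for $\eta^1,\eta^2\in\cX$ and $\theta\in[0,1]$,
\begin{equation}\label{convex}
\cR^g_t\big(\theta\eta^1+(1-\theta)\eta^2\big)\leq
\theta\,\cR^g_t(\eta^1)+(1-\theta)\,\cR^g_t(\eta^2).
\end{equation}
Indeed, let $Z,Z^1,Z^2$ be the three volatilities. As $g$ is convex, Lemma
\ref{max} applies to the left side minus the right side, with
$Z'=\theta Z^1+(1-\theta)Z^2$.

\begin{center}
\section*{Part II: Optimal Risk Transfer}
\end{center}

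Agent $A$ holds a position $\xi$ and may pass a contract $F$ to agent $B$. The
aim is to make the sum of their two risks as small as possible, at all dates at
once.

\section{Inf-Convolution of Two Dynamic Risk Measures}

\subsection{The Main Theorem}

Let $g^A$ and $g^B$ both satisfy (H1), or both satisfy (H3), with a common
constant $k$, and let $\cR^A$ and $\cR^B$ be the associated risk measures. The
two inf-convolutions to be related are
\begin{align*}
(g^A\ic g^B)(z)&=\inf_{x\in\mathbb R^d}\big\{g^A(z-x)+g^B(x)\big\},\\
(\cR^A\ic\cR^B)_t(\xi)&=\mathop{\rm ess\,inf}_{F\in\cX}
\big\{\cR^A_t(\xi-F)+\cR^B_t(F)\big\}.
\end{align*}
The words standard and admissible refer to the setting of $g^A$ and $g^B$. No
growth or regularity condition is imposed on $g^A\ic g^B$.

\begin{theorem}[Barrieu and El Karoui \cite{BEK}]\label{main}
Let $\xi\in\cX$, let $g=g^A\ic g^B$, and let $(Y,Z)$ be a standard solution of
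the BSDE$(g,-\xi)$, for instance the maximal one.\\
$(1)$ Whenever $\cR^A(\xi-F)$ and $\cR^B(F)$ are well defined,
$$Y_t\leq\cR^A_t(\xi-F)+\cR^B_t(F)\qquad\text{a.s., for every }t\in[0,T].$$
$(2)$ Let $\widehat Z^B$ be an admissible process such that
$g(Z_t)=g^A(Z_t-\widehat Z^B_t)+g^B(\widehat Z^B_t)$, $dt\times d\mathbb P$-a.e.,
and let
\begin{equation}\label{Fstar}
F^*=\int_0^Tg^B(\widehat Z^B_t)\,dt-\int_0^T\widehat Z^B_t\,dW_t .
\end{equation}
Then $\cR^A(\xi-F^*)$ and $\cR^B(F^*)$ are well defined and, for every
$t\in[0,T]$,
$$Y_t=\cR^A_t(\xi-F^*)+\cR^B_t(F^*)=(\cR^A\ic\cR^B)_t(\xi)\qquad\text{a.s.}$$
\end{theorem}
{\bf Proof:} The process $Z$ is admissible. Under (H3), this is Lemma \ref{exp},
because $g(z)\leq g^A(z)+g^B(0)\leq2k(1+|z|^2)$.\vspace{1mm}\\
\underline{Step 1: the inequality.} Let $Z^A$ and $Z^B$ be the volatilities of
$\cR^A(\xi-F)$ and $\cR^B(F)$. The process $D=Y-\cR^A(\xi-F)-\cR^B(F)$ vanishes
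at $T$ and satisfies $-dD=a\,dt-\big((Z-Z^B)-Z^A\big)dW$, where
$$a=g(Z)-g^B(Z^B)-g^A(Z^A)\leq g^A(Z-Z^B)-g^A(Z^A).$$
Lemma \ref{max}, for the coefficient $g^A$, gives $D\leq0$.\vspace{1mm}\\
\underline{Step 2: the optimal contract.} Put
$$Y^B_t=-\int_0^tg^B(\widehat Z^B_s)\,ds+\int_0^t\widehat Z^B_s\,dW_s,\qquad
Y^A=Y-Y^B,\qquad\widehat Z^A=Z-\widehat Z^B .$$
Then $(Y^B,\widehat Z^B)$ solves the BSDE$(g^B,-F^*)$ and, by the choice of
$\widehat Z^B$, $(Y^A,\widehat Z^A)$ solves the BSDE$(g^A,F^*-\xi)$. Both
volatilities are admissible. So $Y^A=\cR^A(\xi-F^*)$ and $Y^B=\cR^B(F^*)$, which
is the first equality in (2). Together with (1), it shows that $F^*$ is optimal
among all contracts whose risks are well defined. The second equality follows if
$F^*\in\cX$, as is always the case under (H1).\vspace{1mm}\\
\underline{Step 3: bounded contracts.} Under (H3), it remains to prove that
$(\cR^A\ic\cR^B)_t(\xi)\leq Y_t$. Let $\tau_n=\inf\{t:|Y^B_t|\geq n\}\wedge T$,
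and for $i=A,B$ let
$$Y^{i,n}_t=Y^i_{t\wedge\tau_n}-\int_{t\wedge\tau_n}^tg^i(0)\,ds .$$
This is a bounded solution for the coefficient $g^i$, with volatility
$\widehat Z^i\mathbf 1_{[0,\tau_n]}$. Setting $F_n=-Y^{B,n}_T$ and
$\xi_n=-Y^{A,n}_T-Y^{B,n}_T$, we thus have
$$Y^{A,n}=\cR^A(\xi_n-F_n),\qquad Y^{B,n}=\cR^B(F_n),\qquad
|\xi_n|\leq\|Y\|_\infty+2kT .$$
Almost surely, for $n$ large enough, $\tau_n=T$, and then $\xi_n=\xi$ and
$Y^{A,n}+Y^{B,n}=Y$. Fix $\theta\in(0,1)$ and define $\eta_n$ by
$\xi=\theta\xi_n+(1-\theta)\eta_n$. The $\eta_n$ are uniformly bounded and tend
a.s.\ to $\xi$. We test the infimum with the bounded contract $\theta F_n$. Since
$\xi-\theta F_n=\theta(\xi_n-F_n)+(1-\theta)\eta_n$, inequalities \eqref{convex}
and \eqref{entropic} give
\begin{align*}
(\cR^A\ic\cR^B)_t(\xi)
&\leq\theta\big(Y^{A,n}_t+Y^{B,n}_t\big)
+(1-\theta)\big(\cR^A_t(\eta_n)+\cR^B_t(0)\big)\\
&\leq\theta\big(Y^{A,n}_t+Y^{B,n}_t\big)
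+(1-\theta)\Big(2kT+\frac1{4k}\ln\E_t\big[e^{-4k\eta_n}\big]\Big).
\end{align*}
By dominated convergence, the limit as $n\to\infty$ is at most
$\theta Y_t+(1-\theta)(2kT+\|\xi\|_\infty)$. Now let $\theta\uparrow1$.
$\square$\vspace{2mm}\\
{\bf Comments:}\\
$(i)$ The statement in \cite{BEK} also carries a condition on the recession
functions of $g^A$ and $g^B$. Its role is to guarantee that a minimizer
$\widehat Z^B$ exists, and it is not needed once $\widehat Z^B$ is given.\\
$(ii)$ A Lipschitz coefficient with $g(0)$ bounded satisfies (H3), so the theorem
covers its inf-convolution with a quadratic one. Steps 1 and 2 also apply
unchanged when $g^A$ satisfies (H1), $g^B$ satisfies (H3), $\xi\in L^2$,
$Z\in\cH^2$ and $\widehat Z^B\in\BMO$.\\
$(iii)$ Steps 1 and 2 remain valid if (H3) is relaxed to
$|g^i(z)|\leq k(\alpha_t^2+|z|^2)$ with $1\leq\alpha\in\BMO$. By scaling,
\eqref{lip} then holds with $\alpha_t$ in place of $1$. The $\BMO$ assertion of
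Lemma \ref{exp} follows from $V=e^{4kY}$, whose drift is at least
$4k^2V(|Z|^2-\alpha^2)$.

\subsection{Some Remarks on the Optimal Contract}

The proof of the theorem is complete. We add three short complements. The first
is a converse, which comes from the same logarithm.

\begin{remark}[All optimal contracts]\label{converse}\rm
Suppose that $F$ gives equality in (1) at time $0$. The process $D$ of Step 1
then satisfies $D\leq0=D_0$. In both settings, \eqref{super} is a
supermartingale for every $M>0$, so that
$$\E\ln\big(1+|D_t|/M\big)\leq\frac12\,\E\int_0^T\beta_s^2\,ds .$$
Letting $M\downarrow0$ gives $D\equiv0$. Hence $Z^A=Z-Z^B$ and $a=0$: the
volatility $Z^B$ is an admissible minimizer, and $F$ is given by \eqref{Fstar}
with $\widehat Z^B=Z^B$, up to a constant.
\end{remark}

\begin{remark}[An unbounded optimum]\rm
Take $d=1$, $\xi=0$, $g^A(z)=\frac12z^2+z$ and $g^B(z)=\frac12z^2-z$. Then
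$g(z)=\frac14z^2-1$, with unique minimizer $x=\frac12z+1$. So $Z=0$,
$\widehat Z^B=1$ and $F^*=-\frac12T-W_T$. By Remark \ref{converse}, no bounded
contract is optimal at time $0$. Admissibility thus does not place $F^*$ in
$L^\infty$, contrary to what is asserted in the proof of Theorem 8.2 in
\cite{BEK}. This is the reason for Definition \ref{def} and for Step 3.
\end{remark}

Finally, the admissibility criterion that \cite[Theorem 8.4]{BEK} obtains from
the dual representation follows, under (H3), from a pointwise bound.

\begin{corollary}
Assume (H3), and that $g^B(z)-\frac\kappa2|z|^2$ is convex for some constant
$\kappa>0$. Then there is a unique minimizer $\widehat Z^B$, and it is
admissible.
\end{corollary}
{\bf Proof:} The function $x\mapsto g^A(Z_t-x)+g^B(x)$ is strongly convex, so
every minimizing sequence converges to its unique minimizer. Choosing such a
sequence measurably among rational points shows that $\widehat Z^B$ is
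progressively measurable. By \eqref{bound} below,
$|\widehat Z^B|\leq20k(1+|Z|)/\kappa$, and $Z\in\BMO$. $\square$

\section{Appendix: Two Inequalities in Convex Analysis}

\paragraph{Local Lipschitz Bound}
Let $g$ be convex with $|g(z)|\leq k(1+|z|^2)$. For $z\neq z'$, put
$r=1+|z|+|z'|$ and $v=(z-z')/|z-z'|$. The slopes of $g$ increase along the line
through $z'$, $z$ and $z+rv$. As $|z|\leq r-1$,
$$\frac{g(z)-g(z')}{|z-z'|}\leq\frac{g(z+rv)-g(z)}{r}
\leq k\,\frac{2+(2r-1)^2+(r-1)^2}{r}\leq5kr .$$
Exchanging $z$ and $z'$ gives \eqref{lip}.

\paragraph{Size of the Minimizer}
Let $g^A$ and $g^B$ be two such functions, with $g^B-\frac\kappa2|\cdot|^2$
convex, and let $x$ minimize $g^A(z-x)+g^B(x)$. Take subgradients $p$ of $g^A$ at
$z$ and $q$ of $g^B$ at $0$, with the usual sign convention. Then
$$0\geq g^A(z-x)-g^A(z)+g^B(x)-g^B(0)\geq\langle q-p,x\rangle+\frac\kappa2|x|^2 .$$
By \eqref{lip}, $|p|\leq5k(1+2|z|)$ and $|q|\leq5k$. Hence
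\begin{equation}\label{bound}
|x|\leq\frac{20k}{\kappa}\,(1+|z|).
\end{equation}

\end{document}
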